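\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{alg}{Algorithm}

\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}

\begin{document}

\title[The secretary problem on a poset: a short proof]
{A short proof of the Garrod--Morris bounds for the secretary problem on a poset}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Garrod and Morris showed that the secretary problem on a poset of width $k$
with $k$ maximal elements can be won with probability at least $k^{-1/(k-1)}$
(read as $1/e$ when $k=1$), and that this constant is sharp. We give short,
elementary proofs of both statements. The lower bound comes from a single
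observation about maximal elements, which also yields their bound of $1/e$ for
arbitrary posets. The upper bound is a weighted average of two inequalities
satisfied by every stopping time, and uses nothing about optimal strategies.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the secretary problem, $n$ ranked candidates appear in a uniformly random
order before a selector, who can compare only those she has already met. She
must accept or reject each one on the spot, and she wins if the single
candidate she accepts is the best of all. Her optimal probability of winning
tends to $1/e$ as $n\to\infty$; see Ferguson~\cite{Fer} for the history.

The question still makes sense if the candidates are only partially ordered:
the selector sees the order induced on the candidates so far, and any maximal
element counts as a win. Some particular posets have been solved exactly, among
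them the complete binary tree, by Morayne~\cite{Mor}, and two disjoint chains
of equal length, by Ramsey, Kuchta, Morayne and Sulkowska~\cite{RKMS}. For a
selector who knows only the size of the poset, Preater~\cite{Pre} found an
algorithm that wins with probability at least $1/8$. Georgiou, Kuchta, Morayne
and Niemiec~\cite{GKMN} raised the guarantee to $1/4$, Kozik~\cite{Koz} went
slightly further for large posets, and Freij and W\"astlund~\cite{FW} reached
the optimal value $1/e$.

Garrod and Morris~\cite{GM} studied a selector who is also told the number $k$
of maximal elements. Set
\begin{equation}\label{eq:pk}
p_1=\frac1e \qquad\text{and}\qquad p_k=k^{-1/(k-1)}\quad\text{for } k\ge2,
\end{equation}
and recall that the \emph{width} of a poset is the size of its largest
antichain. Our purpose is to give simple proofs of their two main theorems.

\begin{theorem}[Garrod and Morris]\label{thm:pk}
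There is an algorithm, depending only on $n$ and $k$, that wins with
probability at least $p_k$ on every $n$-element poset of width $k$ with $k$
maximal elements. For no $k$ can $p_k$ be replaced by a larger constant, even
if the algorithm may depend on the whole poset.
\end{theorem}

\begin{theorem}[Garrod and Morris]\label{thm:1e}
There is an algorithm, depending only on $n$ and $k$, that wins with
probability at least $1/e$ on every $n$-element poset with $k$ maximal
elements. No larger absolute constant is possible, even if the algorithm may
depend on the whole poset.
\end{theorem}

They also conjectured that Theorem~\ref{thm:pk} holds without the condition on
the width. We do not settle that conjecture here.

In~\cite{GM}, the lower bound in Theorem~\ref{thm:pk} is obtained by
enumerating configurations on disjoint chains, summing the resulting series and
applying Dilworth's theorem. Theorem~\ref{thm:1e} then needs a further coupling
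with a linear extension. We analyse the same algorithm, but read off both
bounds from one short lemma that holds for all posets. The larger saving is in
the upper bound. There the proof in~\cite{GM} cuts the process into blocks,
compares it by backward induction with an auxiliary game having independent
pay-offs, and solves that game in a double limit. We instead take a weighted
sum of two inequalities that follow from symmetry. Checking the weights takes
one differentiation, and the only limit theorem needed is the uniform law of
large numbers.

Several ideas here have precedents. Random arrival times were used by
Bruss~\cite{Bru}, and for posets by Freij and W\"astlund~\cite{FW}, whose
theorem strengthens Theorem~\ref{thm:1e}. Like them, we follow the classical
plan of bounding the probability that the algorithm is still running when a
given maximal element arrives. The closest work besides~\cite{GM} is the
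independent paper of Kumar, Lattanzi, Vassilvitskii and Vattani~\cite{KLVV}.
They gave a lower bound, somewhat below $p_k$ for $k\ge2$, for all posets with
$k$ maximal elements, and proved the upper bound $p_k$ by the linear
programming method of Buchbinder, Jain and Singh~\cite{BJS}. Correa, Cristi,
D\"utting and Norouzi-Fard~\cite{CCDN} applied that method to a more general
problem with several mutually incomparable groups. Our weights play the part of
a dual solution, so the principle behind Section~\ref{sec:upper} is a known
one; the point is that it can be applied directly to a stopping time, with no
programme to set up or solve. The constant $p_k$ had appeared earlier in
Gnedin's multicriteria problem~\cite{Gne}.

Section~\ref{sec:formal} fixes the model. Section~\ref{sec:lower} contains the
algorithm and both lower bounds, and Section~\ref{sec:upper} shows that long
disjoint chains make them sharp.

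\section{Formal model and notation}\label{sec:formal}

Let $(P,\prec)$ be a poset with $n\ge1$ elements. For $A\subseteq P$, write
$\max(A)$ for the set of maximal elements of the order induced on $A$. The
elements appear in a uniformly random order $\pi(1),\dots,\pi(n)$. At
\emph{step} $j$ the selector sees the labelled poset $P_j$ on $\{1,\dots,j\}$
in which $a$ is below $b$ when $\pi(a)\prec\pi(b)$. Note that $P_j$ determines
$P_1,\dots,P_{j-1}$; we take $P_0$ to be empty.

A \emph{stopping time} is a random variable $\tau\in\{1,\dots,n\}$ such that,
for each $j$, the event $\{\tau=j\}$ is determined by $P_j$. A
\emph{randomized} stopping time may depend in addition on a random variable
independent of $\pi$. In either case $\tau$ \emph{wins} if
$\pi(\tau)\in\max(P)$.

Knowing $n$, the selector can draw $n$ independent uniform points of $[0,1]$
and declare the $j$th smallest to be the \emph{arrival time} of $\pi(j)$. Write
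$T_x$ for the arrival time of $x\in P$. The relative order of independent
uniform variables is uniformly distributed and independent of their sorted
values, so the variables $T_x$, $x\in P$, are themselves independent and
uniform on $[0,1]$.

All we shall need to know about the constants~\eqref{eq:pk} is that, for every
$k\ge1$,
\begin{equation}\label{eq:ident}
k\,p_k^{\,k-1}=1 \qquad\text{and}\qquad k\int_{p_k}^1 s^{k-2}\,ds=1.
\end{equation}

\section{Lower bounds}\label{sec:lower}

Fix an integer $k\ge1$ and a threshold $p\in(0,1)$.

\begin{alg}
Reject every element that arrives by time $p$. After that, accept the first
element $y$ for which
\[
y\in\max(B) \qquad\text{and}\qquad |\max(B)|\le k,
\]
where $B$ is the set of elements seen so far, including $y$. If the last
element is reached, accept it in any case.
\end{alg}

The number of elements arriving by time $p$ is binomial and independent of
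$\pi$, so this is the algorithm of~\cite{GM}. We denote its randomized stopping
time by $\tau_k(p)$. The next lemma makes no assumption about the poset.

\begin{lemma}\label{lem:survive}
Let $x\in P$, $A\subseteq P\setminus\{x\}$ and $t\in(p,1)$. Conditional on
$T_x=t$ and on $A$ being the set of elements that arrive before $x$, the
algorithm rejects all of $A$ with probability at least $(p/t)^k$.
\end{lemma}

\begin{proof}
Fix a set $K\subseteq\max(A)$ of size $\min\{k,|\max(A)|\}$. Under the
conditioning, the arrival times of the elements of $A$ are independent and
uniform on $[0,t]$. So all of $K$ arrives by time $p$ with probability
$(p/t)^{|K|}\ge(p/t)^k$.

Suppose that this happens and yet some $y\in A$ is accepted. Let $B\subseteq A$
be the set seen up to and including $y$. As $y$ arrives after time $p$, we have
$K\subseteq B$ and $y\notin K$. The elements of $K$ are maximal in $A$, hence
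in $B$, so $K\cup\{y\}\subseteq\max(B)$. Since $|\max(B)|\le k$, this gives
$|K|<k$, and therefore $K=\max(A)$. But then $y$ lies below an element of $K$,
contradicting $y\in\max(B)$.
\end{proof}

\begin{theorem}\label{thm:lower}
If $P$ has $k$ maximal elements, then
\[
\Prob\big[\tau_k(p)\text{ wins}\big]\ge kp^k\log\frac1p .
\]
If $P$ also has width $k$, then
\[
\Prob\big[\tau_k(p)\text{ wins}\big]\ge k\int_p^1\Big(\frac pt\Big)^k dt .
\]
\end{theorem}

\begin{proof}
Let $x\in\max(P)$, condition on $T_x=t>p$, and let $A$ be the set of elements
arriving before $x$. If the algorithm rejects all of $A$, then it accepts $x$
provided that $|\max(A\cup\{x\})|\le k$. This proviso depends only on $A$; let
$q_x(t)$ be its probability. By Lemma~\ref{lem:survive},
\[
\Prob\big[\tau_k(p)\text{ wins}\big]
\ge\sum_{x\in\max(P)}\int_p^1 q_x(t)\Big(\frac pt\Big)^k dt .
\]
The proviso holds whenever $A$ contains the other $k-1$ maximal elements of
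$P$, since then $\max(A\cup\{x\})=\max(P)$. Thus $q_x(t)\ge t^{k-1}$, which
gives the first bound. If $P$ has width $k$ then $q_x(t)=1$, because
$\max(A\cup\{x\})$ is an antichain, and this gives the second.
\end{proof}

Choosing $p$ suitably, we obtain the lower bounds in Theorems~\ref{thm:pk}
and~\ref{thm:1e}.

\begin{corollary}\label{cor:lower}
If $P$ has $k$ maximal elements, then $\tau_k(e^{-1/k})$ wins with probability
at least $1/e$. If $P$ also has width $k$, then $\tau_k(p_k)$ wins with
probability at least $p_k$.
\end{corollary}

\begin{proof}
The first claim is immediate. For the second, put $p=p_k$ and substitute
$s=p/t$. By~\eqref{eq:ident},
\[
k\int_p^1\Big(\frac pt\Big)^k dt=p\cdot k\int_p^1 s^{k-2}\,ds=p. \qedhere
\]
\end{proof}

\section{Upper bound}\label{sec:upper}

As in~\cite{GM}, let $D_k(m)$ consist of $k$ chains $C_1,\dots,C_k$, each with
$m$ elements and with no relations between different chains. It has $n=km$
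elements, $k$ maximal elements and width $k$.

\begin{theorem}\label{thm:upper}
Fix $k\ge1$. As $m\to\infty$, the supremum of $\Prob[\tau\text{ wins}]$ over
all randomized stopping times $\tau$ on $D_k(m)$ is at most $p_k+o(1)$.
\end{theorem}

The selector faces two obstacles. First, whatever she has seen, the next
element is maximal with probability only $1/m$. Second, she cannot tell whether
the top of the current chain is still to come. The first limits what she can
gain per step, and the second limits the value of stopping early. We shall
write each as an inequality and then average the two, shifting the weight from
the second to the first as time passes.

By conditioning on the selector's own randomness, we may assume that $\tau$ is
a non-randomized stopping time. Let $c(j)$ be the index of the chain containing
$\pi(j)$, and write $\Prob_c$ and $\Exp_c$ for probability and expectation
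conditional on the whole sequence $c=(c(1),\dots,c(n))$. Let
\[
u_j=\frac1m\,\big|\{i\le j: c(i)=c(j)\}\big|
\]
be the proportion of the current chain seen by step $j$, which is a function of
$c$. Finally, let $M_j$ be the event that $\pi(j)$ is maximal in $D_k(m)$.

\begin{lemma}\label{lem:two}
For every $j\in\{1,\dots,n\}$,
\begin{align}
\Prob_c[\tau=j,\ M_j]&\le\frac1m\,\Prob_c[\tau\ge j], \label{eq:first}\\
\Prob_c[\tau=j,\ M_j]&\le u_j\,\Prob_c[\tau=j]. \label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Given $c$, the chains appear in independent uniformly random orders. If we also
fix $\pi(i+1),\dots,\pi(n)$, then what is left of the chains still appears in
independent uniformly random orders, so the distribution of $P_i$ does not
change. Hence, under $\Prob_c$, the poset $P_i$ is independent of
$(\pi(i+1),\dots,\pi(n))$ for each $0\le i\le n$.

The event $\{\tau\ge j\}$ is determined by $P_{j-1}$, so it is independent of
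$M_j$, which has probability $1/m$. As $\{\tau=j\}\subseteq\{\tau\ge j\}$, this
proves~\eqref{eq:first}.

The event $\{\tau=j\}$ is determined by $P_j$, so it is independent of the
event that the top of $C_{c(j)}$ is not among $\pi(j+1),\dots,\pi(n)$. The
latter event has probability $u_j$ and contains $M_j$, which
proves~\eqref{eq:second}.
\end{proof}

The weights are chosen so that the averaged bound is the same for all stopping
positions beyond $p_kn$.

\begin{lemma}\label{lem:weight}
There is a non-decreasing function $g\colon[0,1]\to[0,1]$ such that
\[
k\int_0^t g(s)\,ds+t\big(1-g(t)\big)=\min\{t,p_k\}
\qquad\text{for all } t\in[0,1].
\]
\end{lemma}

\begin{proof}
Put $g(t)=0$ for $t\le p_k$ and $g(t)=k\int_{p_k}^t s^{k-2}\,ds$ for
$t\ge p_k$. Then $g$ is continuous and non-decreasing, and $g(1)=1$
by~\eqref{eq:ident}. The identity is clear for $t\le p_k$. For $t>p_k$, its
left-hand side has derivative
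\[
(k-1)g(t)+1-tg'(t)=\big(kt^{k-1}-kp_k^{\,k-1}\big)+1-kt^{k-1}=0,
\]
again by~\eqref{eq:ident}.
\end{proof}

We also need to know that the chains are revealed at nearly the same rate.

\begin{lemma}\label{lem:rate}
Let $\Delta=\max_j|u_j-j/n|$. Then $\Exp[\Delta]\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Use the arrival times of Section~\ref{sec:formal}, and let $F_i(t)$ be the
proportion of $C_i$ that has arrived by time $t$. If $\pi(j)$ arrives at time
$t$, then $u_j$ is one of $F_1(t),\dots,F_k(t)$ and $j/n$ is their mean. Hence
$\Delta\le2\max_i\sup_t|F_i(t)-t|$. Each $F_i$ is the empirical distribution
function of $m$ independent uniform variables, so $\sup_t|F_i(t)-t|\to0$ in
probability by the Glivenko--Cantelli theorem. Since $k$ is fixed and
$\Delta\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Multiply~\eqref{eq:first} by $g(j/n)$ and~\eqref{eq:second} by $1-g(j/n)$, add,
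and sum over $j$. This gives
\[
\Prob_c[\tau\text{ wins}]\le
\Exp_c\Bigg[\frac1m\sum_{j=1}^{\tau}g\Big(\frac jn\Big)
+u_\tau\Big(1-g\Big(\frac\tau n\Big)\Big)\Bigg].
\]
Write $t=\tau/n$. Since $g$ is non-decreasing and $1/m=k/n$, the terms with
$j<\tau$ contribute at most $k\int_0^t g(s)\,ds$, and the term with $j=\tau$ at
most $1/m$. Also $u_\tau\le t+\Delta$. By Lemma~\ref{lem:weight}, the quantity
inside the expectation is therefore at most
\[
k\int_0^t g(s)\,ds+t\big(1-g(t)\big)+\frac1m+\Delta\le p_k+\frac1m+\Delta .
\]
Averaging over $c$, we conclude that
\[
\Prob[\tau\text{ wins}]\le p_k+\frac1m+\Exp[\Delta].
\]
The right-hand side does not depend on $\tau$, and tends to $p_k$ by
Lemma~\ref{lem:rate}.
\end{proof}

Theorem~\ref{thm:upper} shows that the constant $p_k$ in
Corollary~\ref{cor:lower} cannot be improved, and its case $k=1$ does the same
for $1/e$. This proves Theorems~\ref{thm:pk} and~\ref{thm:1e}.

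\end{document}
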